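\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\cc}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title[Permeability of random fibrous media]{Membrane approach to the permeability of fibrous media with random microstructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filters and gels resist the flow of water through a network of long thin fibres. A standard model of such a network is the Poisson cylinder process, in which infinite straight fibres are placed independently with a prescribed law of directions. Its permeability at small solid fraction $\phi$ has been predicted by effective medium arguments since the work of Spielman and Goren in 1968. We prove, for every law of directions, that the permeability is positive for small $\phi$ and has a complete asymptotic expansion in inverse powers of the large root $\ell$ of $\pi\ell e^{-2\ell}=\phi$. The first two coefficients are computed. They confirm the Spielman--Goren law and exhibit a term $\log\log(1/\phi)$ that is absent from the Jackson--James formula. In the proof each solid fibre is exchanged for a much wider, highly permeable membrane with the same drag, and a multiscale restriction operator leads back to the solid network.
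\end{abstract}

\maketitle

\noindent{\it AMS subject classifications:} 35B27, 76S05, 76D07, 76M50, 60G55, 60K35

\section{Introduction}

Many porous materials consist mostly of fluid, held back by a sparse network of fibres. On large scales the flow is described by Darcy's law, and the network enters only through its permeability tensor $K$. The basic question is how $K$ depends on the fibre radius $a$, the solid fraction $\phi$ and the directions of the fibres. Brinkman proposed to treat one obstacle exactly and all others as a uniform resistance, \cite{Br}. For spheres, formal corrections to this picture were obtained in \cite{Ch,Ho74,Hi}. Spielman and Goren applied it to fibres, \cite{SG}, and Howells derived a second approximation, \cite{Ho74,Ho98}. A formula of Jackson and James, based on regular arrays, is also widely used for disordered networks, \cite{JJ}. None of these derivations controls the error for a random network, and the predictions of \cite{SG} and \cite{JJ} disagree as $\phi\to0$.

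The rigorous theory covers other geometries. Darcy's law for periodic media was proved in \cite{Ta,Al89}, and for dilute periodic holes in \cite{Al91}. The cell problem for stationary random media was studied in \cite{RT,BK}. Giunti obtained the leading term of the dilute permeability for Poisson distributed balls, \cite{Gi}. The closest result for a dilute connected solid is that of Hadr\'e and H\"ofer, who derived the Brinkman and Darcy laws for a thin truss, \cite{HH}. For Poisson cylinders the solid is unbounded, crossings occur at all angles, and correlations have infinite range. Even percolation of the fluid is delicate. For isotropic directions it fails in every plane, \cite{TW}, although it holds in space at low density, \cite{HST}, where the fluid region is also transient, \cite{AT}. We know of no earlier proof that the permeability of the three-dimensional network is positive, or of any term of its asymptotics.

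We borrow the picture of a resistive membrane from Chavarr\'{\i}a-Krauser and Ptashnyk, \cite{CP}. There a membrane is a resistance, added to the Stokes and Darcy dissipations in one quadratic form on solenoidal fields. It has strength $\ve$ and area of order $1/\ve$ per unit volume, and it is handled with trace inequalities and restriction operators. We use a similar resistance where no membrane is present. In suitable units the fibres have radius $e^{-1/\ve}$ and length $1/\ve$ per unit volume. We replace each of them by a diffuse membrane, called a sleeve, whose radius $\rho$ is a power of $\ve$ and whose resistance is of order $\ve$. The mean of the sleeves is a Darcy resistance, and their fluctuation is a small perturbation. The resulting series depends on $\rho$, but the permeability does not. Comparing different radii then proves that the coefficients converge, with no analysis of the individual terms.

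Several ingredients have known origins. The exchange of small obstacles for a potential of equal capacity goes back to \cite{RaT,CM}. The maps in our restriction operator are a form of the Federer--Fleming deformation, \cite{FF}. Multiscale arguments for Poisson cylinders, different from ours, appear in \cite{HST,AT}. The final comparison of polynomials is Campanato's argument, \cite{Ca}.

We first describe the network and determine the equivalent sleeve (Section~\ref{s2}), and then formulate the flow through the sleeves (Section~\ref{s3}). The restriction operator and the a priori estimates are established next (Section~\ref{s4}). The main results, Theorems~\ref{main} and~\ref{special}, follow from a comparison of fibres and sleeves (Section~\ref{s5}). The standard results that we use are stated in the Appendix.

\subsection{Drag and hydrodynamic screening}
A single infinite fibre has no finite Stokes drag. In a network the other fibres screen its flow at distances of order $\sqrt K$, so the drag depends on $K$ itself. For isotropic directions, the dilute form of the Spielman--Goren relation is
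\begin{equation}\label{SG}
\frac K{a^2}=\frac3{10\phi}\,K_0\Big(\frac a{\sqrt K}\Big),
\end{equation}
where $K_0$ is the modified Bessel function. The Jackson--James formula is $K/a^2=\frac3{20\phi}(\log\frac1\phi-0.931)$. We shall prove that
\begin{equation}\label{iso}
\frac K{a^2}=\frac3{20\phi}\Big(\log\frac1\phi+\log\log\frac1\phi+\log\frac35-2\gamma+o(1)\Big),
\end{equation}
where $\gamma$ is Euler's constant. This agrees with \eqref{SG}. It is the beginning of an expansion to all orders, valid for every law of directions.

\section{Physical model}\label{s2}

\subsection{Fibre network}
We write a line as $\Gamma=y+\R\tau$, with $\tau\in S^2$ and $y\in\tau^\perp$. Given a probability measure $\nu$ on $S^2$, put $\bar\nu(d\Gamma)=dy\,\nu(d\tau)$. Let $\Pi$ be the Poisson process of lines with intensity $\lambda\bar\nu$. The number $\N(t)$ of lines meeting the ball $B(0,t)$ is Poisson with mean $\pi\lambda t^2$. The fibres are the closed cylinders of radius $a$ around the lines, and they may overlap. With $\phi=\pi a^2\lambda$, they fill the fraction $1-e^{-\phi}$ of space.

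The viscosity is one. Since $K/a^2$ does not depend on the unit of length, for small $\phi$ we may choose this unit so that
\begin{equation}\label{units}
a=e^{-\ell},\qquad \lambda=\ell=\frac1\ve,\qquad\text{where }\ \pi\ell e^{-2\ell}=\phi,\quad \ell>1 .
\end{equation}

\subsection{Flow around one fibre}
Near a line through the origin we write $x=y+s\tau$. The operator $\cc=\curl\curl$ produces solenoidal fields, and
\begin{equation}\label{bih}
-\Delta\,\cc w+\nabla\Delta\dv w=\Delta^2w .
\end{equation}
For a smooth radial function $\beta(y)$ and a constant vector $F$,
\begin{equation}\label{axis}
\cc(\beta F)(0)=-2\pi\,\Delta\beta(0)\,M_\tau F,\qquad M_\tau=\frac{I+\tau\otimes\tau}{4\pi}.
\end{equation}
Let $\Theta(y)=|y|^2(\log|y|-1)/(8\pi)$, so that $\Delta\Theta=\log|y|/(2\pi)$ and $\Delta^2\Theta=\delta_0$ in the plane. The average of $\Theta$ over a circle with centre $y$ and radius $t\le|y|$ is $\Theta(y)+t^2\log|y|/(8\pi)$. Let $\sigma_a$ be the uniform probability measure on $\{|y|=a\}$. Then $\Theta_a=\Theta*\sigma_a$ is of class $C^{2,1}$, and
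\begin{equation}\label{Tha}
\Theta_a=\Theta+\frac{a^2\log|y|}{8\pi}\ \text{ for }|y|\ge a,\qquad
\Theta_a=\Theta_{\rm in}:=\Theta(a)-\frac{\ell|y|^2}{8\pi}\ \text{ for }|y|\le a .
\end{equation}
We regard $\Theta_{\rm in}$ as a polynomial on the whole plane. By \eqref{axis}, $\cc(\Theta_{\rm in}F)=\ell M_\tau F$. Hence $b-\cc(\Theta_aF)$ vanishes in the fibre exactly when the constant $b$ equals $\ell M_\tau F$.

\subsection{Model of the sleeve}
Fix a radial $\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$ and $\int|x|^2\eta=0$. Put $\eta_\rho=\rho^{-3}\eta(\cdot/\rho)$ and $\bar\eta_\rho(y)=\int\eta_\rho(y+s\tau)\,ds$. The second moment of $\bar\eta_\rho$ vanishes, so $\Theta_\rho:=\Theta*\bar\eta_\rho$ equals $\Theta$ for $|y|\ge\rho$. By \eqref{axis},
\begin{equation}\label{Lam}
\big(\eta_\rho*\cc(\Theta_\rho F)\big)(0)=\Lambda M_\tau F,\qquad
\Lambda:=-\iint\bar\eta_\rho(y)\bar\eta_\rho(y')\log|y-y'|\,dy\,dy' .
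\end{equation}
Note that $\Lambda=\log(1/\rho)+\text{const}$.

In a flow $v$, a sleeve takes up the force $F=T_\tau(\eta_\rho*v)$ per unit length of its axis, and spreads the reaction with the kernel $\eta_\rho$. For $v=b-\cc(\Theta_\rho F)$ this law reads $F=T_\tau(b-\Lambda M_\tau F)$. It gives the same force as the solid fibre if
\begin{equation}\label{T}
T_\tau=\frac{M_\tau^{-1}}{\ell-\Lambda},
\end{equation}
and we take \eqref{T} as the definition of $T_\tau$.

\section{Mathematical formulation of microscopic model}\label{s3}

\begin{assumption}\label{ass}
The law $\nu$ is arbitrary and $e$ is a unit vector. An integer $A\ge10$ is fixed, and
\[
N=18A,\qquad \ve^{2A}\le\rho\le\ve^{A},\qquad r=\rho^{1/2}.
\]
The number $\ell$ is larger than a constant depending only on $A$ and $\eta$.
\end{assumption}

The symbol $\lesssim$ hides constants that depend on $A$, $\eta$ and the exponents involved, but not on $\nu$, $\ell$ or $\rho$. We write $U\prec U'$ if $U\lesssim\rho^{-\delta}U'$ for every $\delta>0$. Under Assumption~\ref{ass} we have $|T_\tau|\lesssim\ve$, $\Lambda\lesssim\log\ell$, $\ell\le\rho^{-1/10}$ and $a\le\rho^2$.

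A field is stationary if $v(x;\Pi)=v(0;\Pi-x)$. We put $\|v\|_p=(\E|v(0)|^p)^{1/p}$ and $\langle w,v\rangle=\E\,w(0)\cdot v(0)$. The space $H$ consists of the stationary solenoidal fields with $\|v\|_H^2=\|v\|_2^2+\|\nabla v\|_2^2<\infty$, and $H_0$ is its subspace of mean zero. Translations act ergodically. Indeed, if a ball moves to infinity in a direction $\tau$ with $\nu(\{\pm\tau\})=0$, the measure of the lines meeting both it and a fixed ball tends to zero.

With $\delta_\Gamma$ denoting length measure on $\Gamma$, the resistance of the sleeves and the limiting Darcy resistance are
\[
Vv=\eta_\rho*\sum_{\Gamma\in\Pi}T_\tau(\eta_\rho*v)\,\delta_\Gamma,\qquad
R_0=\int M_\tau^{-1}\,\nu(d\tau).
\]
We have $2\pi I\le R_0\le4\pi I$. Let $P(k)$ be the orthogonal projection onto $k^\perp$, and define
\[
\hat G(k)=\big(|k|^2I+PR_0P+2\pi(I-P)\big)^{-1}P\quad(k\ne0),\qquad \hat G(0)=0 .
\]
Let $\G$ be the corresponding multiplier on stationary fields. By the spectral theorem, $w=\G f$ is the unique element of $H_0$ with
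\begin{equation}\label{G}
\langle\nabla w,\nabla v\rangle+\langle R_0w,v\rangle=\langle f,v\rangle\qquad\text{for all }v\in H_0,
\end{equation}
and $\curl(-\Delta w+R_0w-f)=0$ almost surely. The operator $\G$ is bounded from $H^*$ to $H$. Moreover $\G=\mathcal K(1-\Delta)^{-1}$, where the multiplier $\mathcal K$ is bounded in $\|\cdot\|_p$ for $1<p<\infty$, by Theorem~\ref{transf}.

We approximate the flow through the sleeves by
\begin{equation}\label{uk}
u_0=e,\qquad u_{k+1}=-\G(V-R_0)u_k,\qquad u=\sum_{k=0}^Nu_k,\qquad u'=u-u_N .
\end{equation}
Lemma~\ref{mom} shows that these fields are well defined. Summing \eqref{G} over $k$, and testing constants separately, gives
\begin{equation}\label{weak}
\langle\nabla u,\nabla v\rangle+\langle Vu',v\rangle+\langle R_0u_N,v\rangle=g\cdot\E v\quad\text{for all }v\in H,\qquad g:=\E Vu' .
\end{equation}

\section{Well-posedness and a priori estimates}\label{s4}

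We use the usual variational form of the cell problem, cf.\ \cite{RT,BK}.

\begin{definition}\label{def}
A field $v\in H$ is admissible if almost surely it vanishes a.e.\ in all fibres. The resistance $R$ is the quadratic form
\[
e\cdot Re=\inf\big\{\|\nabla v\|_2^2:\ v\text{ admissible},\ \E v=e\big\},
\]
and the permeability is $K=R^{-1}$.
\end{definition}

\subsection{Existence and estimates for admissible fields}

\begin{lemma}\label{poinc}
Let $v$ be admissible and $t\ge2a$. If a line of $\Pi$ meets $B(0,t)$, then
\begin{equation}\label{P1}
\int_{B(0,t)}|v|^2\lesssim t^2\log\frac{2t}a\int_{B(0,4t)}|\nabla v|^2 .
\end{equation}
Moreover,
\begin{equation}\label{P2}
\|v\|_{4/3}\lesssim\ell^{1/2}\|\nabla v\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The ball $B(0,t)$ lies in a cylinder of radius $2t$ and length $2t$ around the line, and this cylinder lies in $B(0,4t)$. On each cross-section $v$ vanishes in the central disc of radius $a$. Integration along rays gives \eqref{P1}.

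Let $E_j$ be the event that $j\ge0$ is the least integer with $\N(2^j)\ge1$. Then $\mathbb P(E_j)\le\exp(-\pi4^{j-1})$ for $j\ge1$. Average $|v|^{4/3}$ over $B(0,1)$ and apply \eqref{P1} and H\"older's inequality. This gives
\[
\|v\|_{4/3}^{4/3}\lesssim\sum_{j\ge0}\mathbb P(E_j)^{1/3}\big(32^j(\ell+j)\|\nabla v\|_2^2\big)^{2/3},
\]
and \eqref{P2} follows.
\end{proof}

The next result takes the place of Tartar's restriction operator.

\begin{theorem}\label{restr}
Let $z$ be a smooth stationary solenoidal field such that $Z=\sup_{B(0,\rho)}(|z|+\rho|\nabla z|)$ has a finite eighth moment. There is an admissible $z^\flat$ with $\E z^\flat=\E z$ and
\begin{equation}\label{rest}
\rho\|\nabla(z^\flat-z)\|_2\lesssim\big\|Z\,\one_{\N(\rho)\ge1}\big\|_2+(\ell\rho^2)^{3/4}\|Z\|_8 .
\end{equation}
\end{theorem}

\begin{proof}
We construct a smooth map $\Phi$ whose differential has rank at most one in all fibres, and pull back the flux of $z$ by $\Phi$.

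\emph{Step 1: one cube.} Let $Q$ be a cube of side $L$, let $S$ be a set of at most $m$ lines, and let $t\le L$. Put $w=C_1(mLt)^{1/2}$ with a large absolute constant $C_1\ge4$, and suppose that $w\le L$. Choose a smooth nondecreasing function $\psi$ with $\psi(0)=0$ and $\psi(s+w)=\psi(s)+w$, such that $\psi'$ is supported in $(-t,t)+w\mathbb Z$ and $|\psi^{(i)}|\lesssim w/t^i$ for $i=1,2$. For $o\in[0,w)^3$ define
\[
\Psi_o(x)_i=o_i+\psi(x_i-o_i),\qquad i=1,2,3 .
\]
The rank of $D\Psi_o(x)$ exceeds one only if two coordinates of $x-o$ are within $t$ of $w\mathbb Z$. For a given cube of side $t$, this happens somewhere in the cube for a fraction at most $27t^2/w^2$ of the offsets $o$. The points of $2Q$ within distance $t$ of $S$ are covered by $CmL/t$ such cubes. Since $C_1$ is large, for some $o$ the rank is at most one at all these points.

Take a cut-off $\chi_Q$ equal to one near $2Q$ and supported in the interior of $3Q$. The map $\id+\chi_Q(\Psi_o-\id)$ has the same rank property. It moves points by at most $2w$, and its first and second derivatives are bounded by $CL/t$ and $CL/t^2$.

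\emph{Step 2: scales.} Let $\mathsf b$ be a large absolute integer divisible by $3$. Put $L_1=\rho/10$ and $L_j=\mathsf b^jL_{j-1}$ for $j\ge1$, so that $a\le L_0$. Let $\mathcal Q_j$, $j\ge0$, be nested tilings by cubes of side $L_j$, placed uniformly at random and independently of $\Pi$. Give each cube one of $27$ colours, according to its position modulo $3$ in its parent. For $j\ge1$ and $1\le c\le27$ set
\[
t_{j,1}=10L_{j-1},\qquad w_{j,c}=C_1(2^jL_jt_{j,c})^{1/2},\qquad t_{j,c+1}=10w_{j,c}.
\]
Induction on $c$ gives $t_{j,c}/L_j\le100C_1^22^j(10\mathsf b^{-j})^{2^{1-c}}$ for $c\le28$. We fix $\mathsf b$ so that the right-hand side is at most one for all $j\ge1$ and $c\le28$. Number the pairs $(j,c)$, $c\le27$, lexicographically by $i=1,2,\dots$. Then $t_{i+1}\ge10w_i\ge40t_i$, and therefore
\begin{equation}\label{disp}
\sum_{i'<i}2w_{i'}\le t_i/4 .
\end{equation}

\emph{Step 3: witnesses.} A witness for $Q\in\mathcal Q_0$ is a line of $\Pi$ passing within distance $a$ of $Q$. A witness for $Q\in\mathcal Q_j$ is the concatenation of two witnesses for cubes of $\mathcal Q_{j-1}$ contained in $Q$, provided they have no line in common. The two cubes may coincide. Thus a witness for $Q\in\mathcal Q_j$ consists of $2^j$ distinct lines, each passing within distance $a$ of $Q$. Call a cube bad if it has a witness.

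Let $q_j$ be the expected number of witnesses for a given cube of $\mathcal Q_j$. By Theorem~\ref{mecke}, $q_0\lesssim\ell\rho^2$ and $q_j\le(\mathsf b^{3j}q_{j-1})^2$. Since $\sum_j6j2^{-j}=12$, we obtain
\begin{equation}\label{qj}
q_j\le(\mathsf b^{12}q_0)^{2^j}\le(C\ell\rho^2)^{2^j}.
\end{equation}
Call $Q\in\mathcal Q_j$, $j\ge1$, active if it is not bad but has a bad child. For such a cube let $S(Q)$ be one witness of one of its children. Every witness of every child of $Q$ shares a line with $S(Q)$, since otherwise $Q$ would be bad.

\emph{Step 4: the map.} For $i=(j,c)$, apply Step~1 to each active cube $Q\in\mathcal Q_j$ of colour $c$, with $S=S(Q)$, $m=2^j$ and $t=t_i$. All choices are made by a fixed measurable rule in coordinates centred at $Q$. The cubes $3Q$ have disjoint interiors, so these maps combine to one map $\Phi_i$. Put
\[
\Phi=\lim_{i\to\infty}\Phi_i\circ\dots\circ\Phi_1 .
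\]
By \eqref{disp}, \eqref{qj} and the Borel--Cantelli lemma, almost surely this sequence is eventually constant on every bounded set. Also, every point lies in a cube that is not bad.

Let $x$ lie in a fibre. Its cube in $\mathcal Q_0$ is bad. Let $Q\in\mathcal Q_j$ be the smallest cube containing $x$ that is not bad, and let $i$ be the index of its level and colour. Then $Q$ is active, and the child containing $x$ is bad. By Step~3, $x$ is within $3L_{j-1}\le0.3\,t_i$ of a line of $S(Q)$. By \eqref{disp}, the point $\Phi_{i-1}\circ\dots\circ\Phi_1(x)$ lies in $2Q$ and within $t_i$ of that line. Hence $D\Phi(x)$ has rank at most one.

\emph{Step 5: estimates.} Put $\tilde z=(\operatorname{adj}D\Phi)\,z\circ\Phi$. This field is solenoidal by the Piola identity, and it vanishes in the fibres. Let $J$ be the largest level of an active cube $Q$ with $0\in4Q$, and $J=0$ if there is none. By \eqref{disp}, only maps of level at most $J$ act near the origin. There are at most $27J$ of them. The chain rule gives $|\Phi(0)|\le L_J$ and $|D\Phi|+\rho|D^2\Phi|\le C^{J^2}$ at the origin if $J\ge1$. Consequently, at the origin,
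\[
|\tilde z-z|+\rho|\nabla(\tilde z-z)|\le\one_{J\ge1}\,C^{J^2}\sup_{B(0,L_J)}(|z|+\rho|\nabla z|).
\]
If $J=1$, then $\N(\rho)\ge1$ and the supremum is at most $Z$. For $j\ge2$ we have $\mathbb P(J=j)\lesssim\mathsf b^{3j}q_{j-1}$, and $B(0,L_j)$ is covered by $C^{j^2}$ balls of radius $\rho$. By H\"older's inequality these levels contribute to the $L^2$ norm at most
\[
\sum_{j\ge2}C^{j^2}(C\ell\rho^2)^{\frac38 2^{j-1}}\|Z\|_8\lesssim(\ell\rho^2)^{3/4}\|Z\|_8 .
\]
This proves \eqref{rest} for $\tilde z$.

With $\Phi^t=\id+t(\Phi-\id)$, Cartan's homotopy formula gives
\[
\tilde z-z=\curl\int_0^1(D\Phi^t)^{\mathsf T}\big(z\circ\Phi^t\times(\Phi-\id)\big)\,dt .
\]
The integral is a stationary field, integrable by the same estimates. Hence $\E\tilde z=\E z$. Finally, $z^\flat=\E[\tilde z\,|\,\Pi]$ is admissible, has the same mean, and satisfies \eqref{rest} by Jensen's inequality.
\end{proof}

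Taking $z=e$ shows that $R$ is finite for small $\phi$, and \eqref{P2} shows that it is positive definite. Thus $K$ is a positive definite matrix.

\subsection{Existence and estimates for $u_k$}
We need rough bounds in every $L^p$, sharp bounds in $L^2$, and a description of the flow near one line.

\begin{lemma}\label{mom}
The fields $u_0,\dots,u_N$ are smooth. For every $p<\infty$, the random variable
\[
X=1+\sum_{k=0}^N\sup_{B(0,1)}(|u_k|+\rho|\nabla u_k|)
\]
satisfies $\|X\|_p\prec1$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $\rho^j\|\nabla^ju_k\|_p\prec1$ for all $j\ge0$ and $1<p<\infty$. For $p>3$, Morrey's inequality on balls of radius $\rho$ gives
\[
\sup_{B(0,2)}|w|^p\lesssim\rho^{-3}\int_{B(0,3)}\big(|w|^p+\rho^p|\nabla w|^p\big).
\]
Since $p$ is arbitrarily large, the induction claim implies that all moments of $\sup_{B(0,2)}(|u_k|+\rho|\nabla u_k|)$ are $\prec1$.

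Let $Y$ be the kernel of $(1-\Delta)^{-1}$. Then $\rho^j|Y*\nabla^j\eta_\rho|\lesssim e^{-|x|}/(\rho+|x|)$. Denoting by $\N_x$ the number of lines meeting $B(x,1)$, we get
\[
\rho^j|\nabla^jY*Vu_k|(0)\lesssim\Lambda\sum_{x\in\mathbb Z^3}e^{-|x|}\,\ve\N_x\sup_{B(x,2)}|u_k| .
\]
All moments of $\ve\N_x$ are bounded, so the right-hand side is $\prec1$ in every $L^p$. The $L^p$ boundedness of $\mathcal K$, applied to $Y*Vu_k$ and $Y*R_0u_k$, gives the claim for $u_{k+1}$.
\end{proof}

\begin{lemma}\label{fock}
For $0\le k\le N$ we have
\begin{equation}\label{small}
\|u_k\|_H\lesssim(\ve\Lambda)^{k/2},\qquad|\langle(V-R_0)u_k,e\rangle|\lesssim(\ve\Lambda)^{(k+1)/2}.
\end{equation}
For each small $\rho$ there is a function $f_\rho$, holomorphic on the disc of radius $1/(2\Lambda)$ about zero and with $|f_\rho|\lesssim1$, such that $e\cdot g=f_\rho(\ve)$ whenever Assumption~\ref{ass} holds.
\end{lemma}

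\begin{proof}
Use the normalised chaos expansion of Theorem~\ref{mecke}. It identifies $H$ with a space of sequences of kernels. This space and the operator $\G$ do not depend on $\lambda$. Let $H^m$ be the subspace of fields whose expansion stops at order $m$. With $D_\Gamma v=v(\,\cdot\,;\Pi\cup\{\Gamma\})-v(\,\cdot\,;\Pi)$, define
\[
\mathsf Jv=(\eta_\rho*v)(0),\qquad \mathsf D_\tau v=\lambda^{1/2}(\eta_\rho*D_{\R\tau}v)(0).
\]
These operators do not depend on $\lambda$ either. The first preserves the order and the second lowers it by one. The Mecke formula, stationarity and \eqref{T} give, for fields with finite expansions,
\begin{equation}\label{form}
\langle Vw,v\rangle=\frac1{1-\ve\Lambda}\int\E\Big[M_\tau^{-1}\big(\mathsf Jw+\sqrt\ve\,\mathsf D_\tau w\big)\cdot\big(\mathsf Jv+\sqrt\ve\,\mathsf D_\tau v\big)\Big]\,\nu(d\tau).
\end{equation}

The trace inequality that we need is
\begin{equation}\label{trace}
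\int\E|\mathsf D_\tau v|^2\,\nu(d\tau)\lesssim m\Lambda\|v\|_H^2\qquad\text{for }v\in H^m .
\end{equation}
To prove it, put $h_\tau(x)=(\lambda\,\E|D_{\R\tau}v(x)|^2)^{1/2}$. This function is constant in the direction $\tau$. Stationarity and Theorem~\ref{mecke}, applied to $v$ and $\nabla v$, show that
\[
\int\|h_\tau\|^2_{H^1(\tau^\perp)}\,\nu(d\tau)\le m\|v\|_H^2 .
\]
By Minkowski's inequality, $(\E|\mathsf D_\tau v|^2)^{1/2}\lesssim\rho^{-2}\int_{|y|\le\rho}h_\tau\,dy$. The squared $H^{-1}(\R^2)$ norm of $\rho^{-2}\one_{|y|\le\rho}$ is $\lesssim\Lambda$. This yields \eqref{trace}.

For $w\in H^m$, the form \eqref{form} vanishes on components of $v$ of order greater than $m+1$. Also $\|\mathsf Jv-v\|_2\lesssim\rho\|\nabla v\|_2$. Therefore $\G(V-R_0)$ maps $H^m$ to $H^{m+1}$, and
\begin{equation}\label{W}
\|V-R_0\|_{H^m\to H^*}\le C_m\big(|\ve\Lambda|^{1/2}+\rho\big).
\end{equation}
As $\rho\le\ve$, this proves \eqref{small}.

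Now fix $\rho$ and let $\varsigma=\sqrt\ve$ be complex, with $|\varsigma|^2\Lambda<1/2$. The bilinear extension of \eqref{form} is holomorphic in $\varsigma$ and still satisfies \eqref{W}. Define $u_k$ by \eqref{uk}. Then $\sum_{k<N}\langle Vu_k,e\rangle$ is holomorphic and $\lesssim1$. Multiplication of the component of order $m$ by $(-1)^m$ fixes $e$, commutes with $\G$, and turns $V(\varsigma)$ into $V(-\varsigma)$. So the sum is even in $\varsigma$ and defines $f_\rho(\varsigma^2)$.
\end{proof}

A point $x\in\Gamma$ is called isolated if no other line of $\Pi$ meets $B(x,r)$. Near $x$ we use coordinates $y+s\tau$ centred at $x$, and we put $F_k(s)=T_\tau(\eta_\rho*u_k)(x+s\tau)$.

\begin{lemma}\label{local}
Let $x\in\Gamma\cap B(0,1/2)$ be isolated, and let $k<N$. In $B(x,4\rho)$ we have
\[
|\partial_\tau u_k|\lesssim X/r,\qquad\big|\nabla\big(u_{k+1}+\cc(\Theta_\rho F_k(0))\big)\big|\lesssim X/r .
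\]
\end{lemma}

\begin{proof}
Put $r_k=8^{-k}r/2$. We prove the first bound in $B(x,r_k)$ by induction on $k$. It is trivial for $k=0$.

Let $\chi_k(s)$ be a cut-off equal to one for $|s|\le r_k/3$ and to zero for $|s|\ge r_k/2$. Let $O$ be the Oseen tensor and $O_\rho=O*\eta_\rho$, so that $|\nabla^iO_\rho(p)|\lesssim(\rho+|p|)^{-1-i}$. Define
\[
U(p)=\int O_\rho(p-x-s\tau)\,\chi_k(s)F_k(s)\,ds .
\]
Then $|U|\lesssim\ve\Lambda X\lesssim X$. No other sleeve meets $B(x,r_k/4)$, so in this ball $u_{k+1}+U$ solves the Stokes equations with force $R_0(u_k-u_{k+1})$. Lemma~\ref{int} gives
\begin{equation}\label{reg}
|\nabla(u_{k+1}+U)|\lesssim X/r\qquad\text{in }B(x,r_{k+1}).
\end{equation}
By the induction hypothesis, $|(\chi_kF_k)'|\lesssim\ve X/r$. Moving the derivative $\partial_\tau$ onto $\chi_kF_k$ gives $|\partial_\tau U|\lesssim\ve\Lambda X/r$. With \eqref{reg}, this completes the induction.

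The integral of $\nabla O$ along a line is the gradient of the planar Stokeslet. Thus
\[
\int\nabla O_\rho(p-x-s\tau)F_k(0)\,ds=\nabla\cc(\Theta_\rho F_k(0))(p).
\]
For $p\in B(x,4\rho)$, this differs from $\nabla U(p)$ by at most a constant times
\[
\ve X\int\frac{\min(1,|s|/r)}{(\rho+|s|)^2}\,ds\lesssim\frac{\ve\Lambda X}r .
\]
The second bound now follows from \eqref{reg}.
\end{proof}

\section{Derivation of macroscopic permeability}\label{s5}

We first show that fibres and sleeves have the same resistance, up to a power of $\rho$.

\begin{lemma}\label{compare}
Under Assumption~\ref{ass},
\[
|e\cdot Re-f_\rho(\ve)|\lesssim\rho^{1/3}.
\]
\end{lemma}

\begin{proof}
By \eqref{small}, $\|u_N\|_2\lesssim\ve^{N/3}\le\rho^3$. Interpolation with Lemma~\ref{mom} gives
\begin{equation}\label{uN}
\|u_N\|_4\le\|u_N\|_2^{1/3}\|u_N\|_8^{2/3}\prec\rho .
\end{equation}
The remaining errors will be bounded by
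\[
\Xi=X\,\N(4\rho)\big(\rho^{1/2}+\one_{\N(5r)\ge2}\big).
\]
The event $\{\N(4\rho)\ge1\}$ has probability $\lesssim\ell\rho^2$. Its intersection with $\{\N(5r)\ge2\}$ has probability $\lesssim\ell^2\rho^2r^2=\ell^2\rho^3$. All moments of $X\N(4\rho)$ are $\prec1$, so H\"older's inequality gives
\begin{equation}\label{Xi}
\|\Xi\|_2\prec\ell\rho^{3/2}.
\end{equation}

\emph{Step 1: correctors.} On each line $\Gamma$ let $F=T_\tau\,\eta_\rho*u'$. Take the indicator of the points of $\Gamma$ at distance more than $3r/2$ from all other lines, and mollify it along $\Gamma$ with a nonnegative even kernel of radius $r/4$. The resulting function $\xi$ is supported on isolated points and equals one at points farther than $2r$ from the other lines. Put $\tilde F=\xi F$. Apply Lemma~\ref{local}, letting all derivatives but one fall on $\eta_\rho$. On $\Gamma\cap B(0,1/2)$ we obtain
\begin{equation}\label{F}
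|F|\lesssim\ve X,\qquad\rho^j|\tilde F^{(j)}|\lesssim\ve X\rho^{1/2}\quad(1\le j\le4).
\end{equation}

Let $\chi(y)$ be a radial cut-off at scale $\rho$, equal to one for $|y|\le2\rho$ and to zero for $|y|\ge3\rho$. Define
\[
c=\sum_{\Gamma\in\Pi}\cc\big(\chi(\Theta_\rho-\Theta_a)\tilde F\big),\qquad
z_0=\sum_{\Gamma\in\Pi}\cc\big(\chi(\Theta_{\rm in}-\Theta_a)\tilde F\big).
\]
Each summand is supported away from the other summands and the other fibres. Both fields belong to $H$, and they have mean zero because they are curls of stationary integrable fields. By \eqref{Tha}, $z_0$ is admissible. The field
\[
z=u+c-z_0=u+\sum_{\Gamma\in\Pi}\cc\big(\chi(\Theta_\rho-\Theta_{\rm in})\tilde F\big)
\]
is smooth. For $|y|\le3\rho$, derivatives of order $j$ of $\Theta_\rho$ and $\Theta_{\rm in}$ are $\lesssim\ell\rho^{2-j}$. The same is true of $\Theta_a$ for $j\le2$. In the notation of Theorem~\ref{restr}, it follows from \eqref{F} that $Z\lesssim X$.

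\emph{Step 2: the equation.} Put $\beta=\chi(\Theta_\rho-\Theta_a)$. By \eqref{bih},
\begin{equation}\label{ceq}
-\Delta c+\nabla\pi=\sum_\Gamma\big((\Delta_y^2\beta)\tilde F+2(\Delta_y\beta)\tilde F''+\beta\tilde F''''\big)
=:Vu'-\sum_\Gamma\sigma_a\tilde F+\omega ,
\end{equation}
where the pressure $\pi$ is stationary and square integrable. We claim that
\begin{equation}\label{om}
\sup_{B(0,\rho)}|\omega|\lesssim\rho^{-2}\,\Xi .
\end{equation}
Only lines meeting $B(0,4\rho)$ contribute, and each contributes three terms.

First, $\Theta_\rho-\Theta_a=-a^2\log|y|/(8\pi)$ for $|y|\ge\rho$. Hence $\Delta_y^2\beta-\bar\eta_\rho+\sigma_a$ is $\lesssim a^2\ell\rho^{-4}$, which is negligible since $a\le\rho^2$. Second, the terms with derivatives of $\tilde F$ are $\lesssim X\rho^{-3/2}$ by \eqref{F}. The third term is $\bar\eta_\rho\tilde F-\eta_\rho*(F\delta_\Gamma)$. It is always $\lesssim\rho^{-2}X$. If $\N(5r)=1$, then $\xi=1$ on $\Gamma\cap B(0,r)$, and \eqref{F} improves this bound by the factor $\rho^{1/2}$. This proves \eqref{om}.

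Let $v$ be admissible. Test \eqref{ceq} with $\zeta v$, where $\zeta\in C_c^\infty(\R^3)$ has integral one, and take expectations. The terms with $\sigma_a$ vanish, since $v$ has zero trace on each fibre. The terms with $\nabla\zeta$ vanish by stationarity. We obtain
\[
\langle\nabla c,\nabla v\rangle=\langle Vu',v\rangle+\langle\omega,v\rangle .
\]
Average $\omega\cdot v$ over $B(0,\rho)$. Where $\Xi\ne0$ we may use \eqref{P1} with $t=4\rho$. Thus
\[
|\langle\omega,v\rangle|\lesssim\rho^{-2}\|\Xi\|_2\;\rho\,\ell^{1/2}\|\nabla v\|_2\prec\ell^{3/2}\rho^{1/2}\|\nabla v\|_2 .
\]
Combining this with \eqref{weak}, \eqref{P2} and \eqref{uN}, we find
\begin{equation}\label{almost}
|\langle\nabla(u+c),\nabla v\rangle-g\cdot\E v|\prec\ell^{3/2}\rho^{1/2}\|\nabla v\|_2 .
\end{equation}

\emph{Step 3: the boundary condition.} Suppose that $\N(\rho)=\N(5r)=1$. Let $x$ be the point of the line closest to the origin, and centre the coordinates at $x$. In $B(x,2\rho)$ we have $\chi=\xi=1$. By \eqref{F},
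\[
z=u+\cc(\Theta_\rho F(0))-\ell M_\tau F(0)+z_1,\qquad|z_1|+\rho|\nabla z_1|\lesssim X\rho^{1/2}.
\]
Summing the second bound of Lemma~\ref{local} over $k<N$ gives $\rho|\nabla z|\lesssim X\rho^{1/2}$ in this ball. By \eqref{Lam} and the choice \eqref{T},
\[
(\eta_\rho*(z-z_1))(x)=(\eta_\rho*u)(x)-(\ell-\Lambda)M_\tau F(0)=(\eta_\rho*u_N)(x).
\]
Hence $Z\lesssim X\rho^{1/2}+|(\eta_\rho*u_N)(x)|$ in this case. Since always $Z\lesssim X$, we conclude that
\[
Z\,\one_{\N(\rho)\ge1}\lesssim\Xi+\rho^{-3}\int_{B(0,2\rho)}|u_N| .
\]
Theorem~\ref{restr}, \eqref{Xi} and the bound $\|u_N\|_2\lesssim\rho^3$ now give
\[
\|\nabla(z^\flat-z)\|_2\prec\ell\rho^{1/2}.
\]

\emph{Step 4: conclusion.} The field $v_0=z^\flat+z_0=u+c+(z^\flat-z)$ is admissible and has mean $e$. Recall that $\ell^{3/2}\rho^{1/2}\le\rho^{0.35}$. By \eqref{almost} and Step~3, there is $\vartheta\lesssim\rho^{1/3}$ such that
\[
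|\langle\nabla v_0,\nabla v\rangle-e\cdot g|\le\vartheta\|\nabla v\|_2\qquad\text{for all admissible $v$ with }\E v=e .
\]
By \eqref{small}, $e\cdot g=e\cdot R_0e+o(1)$ is bounded above and below. The choice $v=v_0$ gives $\|\nabla v_0\|_2=(e\cdot g)^{1/2}+O(\vartheta)$. For any other $v$, the Cauchy--Schwarz inequality gives
\[
e\cdot g\le(\|\nabla v_0\|_2+\vartheta)\|\nabla v\|_2,
\]
so that $\|\nabla v\|_2\ge(e\cdot g)^{1/2}-O(\vartheta)$. Hence $e\cdot Re=e\cdot g+O(\vartheta)$.
\end{proof}

\begin{theorem}\label{main}
There is $\phi_0>0$ such that, for every law of directions $\nu$ and all $0<\phi<\phi_0$, the permeability $K$ of the Poisson cylinder process is positive definite. There are symmetric matrices $R_0,R_1,R_2,\dots$, depending only on $\nu$, such that for every $n\ge0$
\begin{equation}\label{exp}
\frac{\pi\ell}\phi\Big(\frac K{a^2}\Big)^{-1}=\sum_{j=0}^n\frac{R_j}{\ell^{\,j}}+O(\ell^{-n-1})\qquad\text{as }\phi\to0,
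\end{equation}
uniformly in $\nu$. Here $\ell>1$ solves $\pi\ell e^{-2\ell}=\phi$. The first two coefficients are
\[
R_0=\int M_\tau^{-1}\,\nu(d\tau),\qquad R_1=-\int M_\tau^{-1}C_\tau M_\tau^{-1}\,\nu(d\tau),
\]
where
\[
C_\tau=(\log2-\gamma)M_\tau+\frac1{4\pi^2}\int_{\tau^\perp}\Big(\hat G(k)-\frac{P(k)}{1+|k|^2}\Big)\,dk .
\]
\end{theorem}

\begin{proof}
Positivity was shown after Theorem~\ref{restr}. In the units \eqref{units}, the left-hand side of \eqref{exp} is $R$.

Fix $n$ and take $A=3n+10$. Let $p_\rho$ be the Taylor polynomial of $f_\rho$ of degree $n$ at zero. Cauchy's estimates give $|f_\rho(\ve)-p_\rho(\ve)|\lesssim(\ve\Lambda)^{n+1}$. With Lemma~\ref{compare}, we get for small $\ve$
\begin{equation}\label{camp}
|e\cdot R(\ve)e-p_\rho(\ve)|\lesssim\ve^{n+1/2}\qquad\text{whenever }\ve^{2A}\le\rho\le\ve^A .
\end{equation}
Put $\rho_i=2^{-3Ai/2}$ and $I_i=[2^{-i-1},2^{-i+1}]$. For large $i$, estimate \eqref{camp} holds with $\rho=\rho_i$ for all $\ve\in I_i$. The resistance does not depend on $\rho$, so
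\[
|p_{\rho_{i+1}}-p_{\rho_i}|\lesssim2^{-i(n+1/2)}\qquad\text{on }[2^{-i-1},2^{-i}].
\]
All norms on polynomials of degree at most $n$ are equivalent. After rescaling the interval, we see that the coefficients of $\ve^j$ in these two polynomials differ by $\lesssim2^{-i(n+1/2-j)}$. This is summable in $i$ for $j\le n$. Hence $p_{\rho_i}$ converges to a polynomial $p$, and $|p-p_{\rho_i}|\lesssim2^{-i(n+1/2)}$ on $I_i$. It follows that
\[
e\cdot Re=p(\ve)+O(\ve^{n+1/2}).
\]
The coefficients of $p$ are quadratic forms in $e$, bounded uniformly in $\nu$. By uniqueness of asymptotic expansions they depend neither on $n$ nor on $\eta$. Applying the result with $n+1$ in place of $n$ gives \eqref{exp}.

To identify the first two coefficients, take $\rho=\ve^A$. We have $\E u_k=0$ for $k\ge1$. By \eqref{small} and the symmetry of $V$,
\[
e\cdot g=\frac{e\cdot R_0e}{1-\ve\Lambda}-\langle\G Ve,Ve\rangle+O\big((\ve\Lambda)^{3/2}\big).
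\]
The field $Ve$ is the sum of $\bar\eta_\rho T_\tau e$ over all lines. Theorem~\ref{mecke} and Plancherel's identity in $\tau^\perp$ give
\[
\langle\G Ve,Ve\rangle=\lambda\int T_\tau e\cdot\Big(\frac1{4\pi^2}\int_{\tau^\perp}\hat\eta(\rho k)^2\hat G(k)\,dk\Big)T_\tau e\;\nu(d\tau).
\]
The angular mean of $P(k)$ in $\tau^\perp$ is $2\pi M_\tau$. The planar kernel of $(1-\Delta)^{-1}$ is $K_0(|y|)/(2\pi)$, and $K_0(t)=-\log t+\log2-\gamma+o(1)$ as $t\to0$. Therefore
\[
\frac1{4\pi^2}\int_{\tau^\perp}\hat\eta(\rho k)^2\frac{P(k)}{1+|k|^2}\,dk=(\Lambda+\log2-\gamma+o(1))M_\tau .
\]
The difference $\hat G(k)-P(k)/(1+|k|^2)$ is $O((1+|k|)^{-4})$. So the inner integral above equals $\Lambda M_\tau+C_\tau+o(1)$, uniformly in $\tau$. By \eqref{T},
\[
\langle\G Ve,Ve\rangle=\ve\Lambda\,e\cdot R_0e-\ve\,e\cdot R_1e+o(\ve).
\]
The terms in $\ve\Lambda$ cancel, and $e\cdot g=e\cdot(R_0+\ve R_1)e+o(\ve)$. Lemma~\ref{compare} completes the proof.
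\end{proof}

For isotropic and for parallel fibres the integrals can be evaluated.

\begin{theorem}\label{special}
Put $\kappa^2=10\pi/3$ for uniformly distributed directions. For parallel fibres, put $\kappa^2=4\pi$ for flow across the fibres and $\kappa^2=2\pi$ for flow along them. In each case the corresponding eigenvalue of $K$ satisfies
\begin{align*}
\frac K{a^2}&=\frac\pi{\kappa^2\phi}\Big(\ell+\log\frac2\kappa-\gamma+O(\ell^{-1})\Big)\\
&=\frac\pi{2\kappa^2\phi}\Big(\log\frac1\phi+\log\log\frac1\phi+\log\frac{2\pi}{\kappa^2}-2\gamma+O\Big(\frac{\log\log(1/\phi)}{\log(1/\phi)}\Big)\Big).
\end{align*}
In particular \eqref{iso} holds. For uniformly distributed directions, $\phi K/a^2=\frac3{10}K_0(a/\sqrt K)+O(\ell^{-1})$.
\end{theorem}

\begin{proof}
We have $M_\tau^{-1}=4\pi I-2\pi\,\tau\otimes\tau$. For uniform directions, $R_0=\kappa^2I$ and $\hat G=P/(|k|^2+\kappa^2)$. Since
\[
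\frac1{4\pi^2}\int_{\R^2}\Big(\frac1{|k|^2+\kappa^2}-\frac1{|k|^2+1}\Big)dk=-\frac{\log\kappa}{2\pi},
\]
we get $C_\tau=(\log(2/\kappa)-\gamma)M_\tau$ and $R_1=-(\log(2/\kappa)-\gamma)R_0$. For parallel fibres and $k\perp\tau$,
\[
\hat G(k)=\frac{\tau\otimes\tau}{|k|^2+2\pi}+\frac{P(k)-\tau\otimes\tau}{|k|^2+4\pi},
\]
and the same computation applies on $\R\tau$ and on $\tau^\perp$. Inverting \eqref{exp} gives the first formula. The second follows from $2\ell=\log(1/\phi)+\log(\pi\ell)$. Finally, the first formula and \eqref{units} give $a^2/K=\kappa^2e^{-2\ell}(1+O(\ell^{-1}))$. Hence $K_0(a/\sqrt K)=\ell+\log(2/\kappa)-\gamma+O(\ell^{-1})$, which is the last assertion.
\end{proof}

\begin{rem*}
Every $R_j$ is a limit of Taylor coefficients of the explicit functions $f_\rho$, but we have evaluated only $R_0$ and $R_1$. The series \eqref{exp} is asymptotic, and we make no claim about its convergence. The theorems concern the permeability defined by the cell problem. The passage to Darcy's law in a bounded sample is not treated here.
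\end{rem*}

\section*{Appendix}
We collect the standard results on Poisson processes, multipliers and Stokes flows that were used above.

\begin{theorem}[{\cite[Chapters 4, 12 and 18]{LP}}]\label{mecke}
1. For measurable $h\ge0$,
\[
\E\sum_{\Gamma\in\Pi}h(\Gamma,\Pi)=\lambda\int\E\,h(\Gamma,\Pi\cup\{\Gamma\})\,\bar\nu(d\Gamma).
\]
The expected number of ordered $m$-tuples of distinct lines of $\Pi$ in a measurable set $W$ is $\lambda^m\bar\nu^{\otimes m}(W)$.

2. Let $I_m$ denote the compensated Poisson integral of order $m$. The map
\[
(f_m)_{m\ge0}\mapsto U=\sum_m(m!\lambda^m)^{-1/2}I_m(f_m)
\]
is an isometry from $\bigoplus_mL^2_{\rm sym}(\bar\nu^{\otimes m})$ onto the square integrable functions of $\Pi$. If the sum is finite, the kernel of order $m-1$ of $\lambda^{1/2}D_\Gamma U$ is $\sqrt m\,f_m(\Gamma,\cdot)$. In particular,
\[
\lambda\int\E|D_\Gamma U|^2\,\bar\nu(d\Gamma)=\sum_mm\|f_m\|^2 .
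\]
\end{theorem}

\begin{theorem}[Mikhlin's theorem and transference, \cite{CW}]\label{transf}
Let $m$ be smooth on $\R^3\setminus\{0\}$, with $m(0)=0$ and $|\partial^\alpha m(k)|\le C_0|k|^{-|\alpha|}$ for $|\alpha|\le4$. The multiplier $m$, acting on stationary fields, is bounded in $\|\cdot\|_p$ for $1<p<\infty$. Its norm depends only on $C_0$ and $p$.
\end{theorem}

The transference theorem of \cite{CW} applies to the smooth truncations of $m$ to annuli, which have integrable kernels and uniform Mikhlin bounds. The general case follows by convergence in $L^2$ and Fatou's lemma.

\begin{lemma}\label{int}
Let $w$ and $f$ be smooth and bounded in $B=B(x,t)$, with $\dv w=0$ and $\curl(\Delta w+f)=0$. Then
\[
\sup_{B(x,t/2)}|\nabla w|\le C\Big(t^{-1}\sup_B|w|+t\sup_B|f|\Big).
\]
\end{lemma}

Indeed, $w-O*(f\one_B)$ is biharmonic in $B$, so the usual interior estimate applies to it. The potential $O*(f\one_B)$ and its gradient are bounded directly.

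\end{document}
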